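\documentclass[envcountsect,envcountsame]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\Bd}{\mathrm{Bd}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\Tour}{\mbox{\textsc{Tour}}}
\title{Fully Polynomial Synthesis of Asynchronous Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
By Zielonka's theorem, every regular Mazurkiewicz trace language is accepted by an asynchronous automaton. The known general constructions, deterministic or not, are at least exponential in the number of processes or of actions. We remove this exponential. From a non-deterministic automaton with $n$ states and any distribution over $\kappa$ processes, we build a non-deterministic asynchronous automaton with $O(n^2\kappa^c)$ local states per process, where $c$ is an absolute constant. The processes guess a traversal of the trace along a spanning tree, and check with $O(\log\kappa)$ bits each that it respects causality.
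\end{abstract}
\textbf{Keywords}: Mazurkiewicz traces, Zielonka's theorem, state complexity.

\section*{Introduction}

An asynchronous automaton is a family of finite-state processes that exchange information only when they perform a common action. Zielonka \cite{Z87} proved that these devices accept all regular trace languages, and much work has since been spent on the size of the processes. Baudru and Morin \cite{BM05,BM06} gave a non-deterministic construction that is polynomial in the number of states of the specification, with a degree exponential in the size of the alphabet. Later constructions \cite{GGMW10,B11} are much smaller, but they remain exponential in the number of processes. Quadratic bounds are known when the processes communicate along a tree \cite{KM13,HLP24,LMP26}.

This paper gives a non-deterministic construction that is \emph{quadratic in the number of states and polynomial in the number of processes}, for every distribution. The bound does not depend on the alphabet.

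The asynchronous automaton simulates the specification along a walk that lists the events of the trace in a causal order and crosses each edge at most twice. Such a walk is easy to find and to guess. The difficulty is to verify the guess with little memory. We build a walk together with a recursive decomposition of the trace in which each edge serves only a constant number of levels (Section~\ref{S-dec}). This decomposition yields short certificates (Subsection~\ref{SS-cert}), which become the local states of the processes (Subsection~\ref{SS-aa}). Earlier work is discussed in Subsection~\ref{SS-main}. The appendices contain the full proofs of five lemmas.

\section{Background and main result}

We fix a finite alphabet $\Sigma$. An automaton $\A=(Q,\imath,\Sigma,\longrightarrow,F)$ has a finite set of states $Q$, an initial state $\imath$, transitions ${\longrightarrow}\subseteq Q\times\Sigma\times Q$, and final states $F$. It may be non-deterministic. Its language is $L(\A)$.

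\subsection{Mazurkiewicz traces and asynchronous automata}

A \emph{distribution} is a finite family $(\Sigma_k)_{k\in K}$ of sets with union $\Sigma$. The elements of $K$ are the \emph{processes}, and we put $\kappa=|K|$ and $\Loc(a)=\{k\mid a\in\Sigma_k\}$. Two actions $a,b$ are \emph{independent} if $\Loc(a)\cap\Loc(b)=\emptyset$. We write $u\sim v$ if the word $v$ is obtained from $u$ by repeatedly exchanging adjacent independent actions. A \emph{trace language} is a set of words closed under $\sim$.

\begin{definition}
An \emph{asynchronous automaton} has, for each process $k$, a finite set $Q_k$ of local states and an initial state $\imath_k\in Q_k$. It also has a binary relation $\partial_a$ on $\prod_{k\in\Loc(a)}Q_k$ for each action $a$, and a set of final states in $\prod_{k\in K}Q_k$.
\end{definition}
A run starts from $(\imath_k)_{k\in K}$. An action $a$ changes the states of the processes in $\Loc(a)$ according to $\partial_a$ and leaves the others unchanged. A word is accepted if some run on it ends in a final state. This is the model of \cite{BM05}.

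\subsection{Trace graphs and tours}

The \emph{trace graph} $\Gamma$ of a word $u=a_1\cdots a_N$ is the following directed multigraph. Its vertices, called \emph{events}, are $\bot,1,\dots,N,\top$. Event $i$ belongs to the processes in $\Loc(a_i)$, while $\bot$ and $\top$ belong to all processes. For each process $k$ an edge, called a \emph{wire}, leads from each event of $k$ to the next event of $k$.

\emph{Paths} follow the direction of edges, except for paths in a spanning tree. \emph{Walks} may cross edges in both directions. We write $e\leq f$ if $\Gamma$ has a path from $e$ to $f$. Listing the events $1,\dots,N$ in any order that extends $\leq$ yields a word equivalent to $u$ \cite{DR95}.

We put $\up e=\{f\mid e\leq f\}$ and $\dn e=\{f\mid f\leq e\}$. For $s\leq t$, the \emph{interval} with \emph{source} $s$ and \emph{sink} $t$ is $[s,t]=\up s\cap\dn t$. It is \emph{proper} if $s\neq t$.

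A \emph{step} is a wire together with a direction of traversal, forward or backward. It has an origin and a destination. We regard an event as its own origin and destination. Events and steps are called \emph{items}.

\begin{definition}
An \emph{itinerary} is a sequence of distinct items in which the destination of each item is the origin of the next. It is \emph{closed at $z$} if it starts and ends at the event $z$. A \emph{tour} of an interval $J$ is an itinerary inside $J$ that lists all events of $J$ in an order extending $\leq$.
\end{definition}
A tour may pass through an event many times, but it lists it only once.

\subsection{Main result and comparisons to related works}\label{SS-main}

We prove that there is an absolute constant $c$ with the following property (Theorem~\ref{T-main}). If $L(\A)$ is a trace language, then it is accepted by a non-deterministic asynchronous automaton with
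\[ |Q_k|\;\leq\; c\cdot|K|^{c}\cdot|Q|^2\qquad\mbox{for all }k\in K. \]

Baudru and Morin \cite{BM05} obtain $O(|Q|^d)$ local states, where $d=(2|\Sigma|+2)^{|\Sigma|+1}$. They assume that $\A$ satisfies the independent diamond property, which we do not need. Their bound does not involve $|K|$, and we can retain this feature (Corollary~\ref{C-main}). The other non-deterministic constructions, by Pighizzini \cite{P93} and by Baudru \cite{B11}, also have an exponential cost. For the latter it is exponential in the number of processes.

For a deterministic specification, Genest, Gimbert, Muscholl and Walukiewicz \cite{GGMW10}, improving on \cite{GM06}, build a deterministic asynchronous automaton with $O(4^{\kappa^4}|Q|^{\kappa^2})$ local states. They also prove a lower bound exponential in $\kappa$ for deterministic automata that reject locally. Our automata, like those of \cite{BM05}, make guesses and may block, so that lower bound does not apply to them.

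Smaller deterministic constructions exist under extra hypotheses. The bound $O(|Q|^2)$ holds for deterministic specifications over tree architectures \cite{KM13} and tree-like architectures \cite{HLP24,LMP26}. For fair specifications, B\'erard et al.\ \cite{BMSS25} obtain a bound that is linear in $|Q|$ and exponential in a fairness parameter.

We borrow two ideas from Boja\'nczyk and Pilipczuk \cite{BP16}, who used them to define tree decompositions in monadic second-order logic. The first is to describe a decomposition by connected subgraphs with bounded overlap. The second is to control this overlap by sharing the traffic between two paths. Their overlap depends on the width of the graph, whereas we need an absolute constant. Our certificates are in the spirit of proof labeling schemes \cite{KKP10}, but their size may not depend on the length of the trace.

\section{Decomposition algorithm}\label{S-dec}

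In this section we fix a trace graph $\Gamma$. From now on, \emph{polynomial} means bounded by a polynomial in $\kappa$ that depends on nothing else. In particular it depends neither on $\Gamma$ nor on the depth of a recursion.

A set $X$ of events is \emph{convex} if $[e,f]\subseteq X$ for all $e\leq f$ in $X$. A \emph{factorization} of a convex set $X$ is a partition into non-empty \emph{factors} $X_1,\dots,X_m$ such that $e\in X_i$, $f\in X_j$ and $e\leq f$ imply $i\leq j$. Factors are convex, and factorizing them yields again a factorization of $X$. Two factorizations have a \emph{common refinement}, made of the intersections of their factors in lexicographic order. We always discard empty sets tacitly.

A convex set $X$ meets each process in consecutive events. Its \emph{border} $\Bd(X)$ consists of its first and last events on each process, so $|\Bd(X)|\leq2\kappa$. The border contains the minimal and maximal events of $X$. If a wire has exactly one end in $X$, this end is in $\Bd(X)$. A border event of $X$ is also a border event of any factor that contains it.

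\subsection{Three factorization lemmas}

The following lemmas are proved in Appendix~\ref{A-fact}.

\begin{lemma}\label{L-int}
Every convex set has a factorization into at most $2\kappa^2$ intervals.
\end{lemma}

Given a factorization into intervals, a path is \emph{straight} if it contains the source and the sink of every factor that it meets.

\begin{lemma}\label{L-straight}
Every convex set $X$ has a factorization into polynomially many intervals such that each event of $\Bd(X)$ forms a factor by itself, and any two events $x\leq y$ of $\Bd(X)$ are joined by a straight path.
\end{lemma}

The third lemma is the reason why the levels of our decomposition overlap so little. Here the number of factors is not bounded.

\begin{lemma}\label{L-two}
Every interval $[s,t]$ has a factorization $X_1,\dots,X_m$ and two paths from $s$ to $t$ such that:
\begin{enumerate}
\item[(i)] every factor met by both paths is a singleton;
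\item[(ii)] if a wire leads from $X_i$ to $X_j$, then $j-i\leq4$;
\item[(iii)] if $e\in X_i$, $f\in X_j$ and $j-i\geq12$, then $e\leq f$.
\end{enumerate}
\end{lemma}

\subsection{Splitting an interval}

We combine these lemmas into one step of the recursion. Recall that a \emph{post-order} of a rooted tree lists the subtrees below the root one after the other, each in post-order, and then the root.

\begin{lemma}\label{L-split}
Let $J=[s,t]$ be a proper interval and let $z\in\Bd(J)$. There are a factorization $H_1,\dots,H_l$ of $J$ into intervals, called the \emph{children} of $J$, and a map $\rho$ from $J$ onto a set $\{1,\dots,m\}$ of \emph{rounds}, constant on each child, with the following properties.
\begin{description}
\item[\rm(B1)] Each border event of $J$ forms a child by itself. Any two border events $x\leq y$ of $J$ are joined by a straight path.
\item[\rm(B2)] There are two straight paths from $s$ to $t$ such that no proper child is met by both.
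\item[\rm(B3)] Each round contains polynomially many children. Each wire $e\to f$ inside $J$ satisfies $0\leq\rho(f)-\rho(e)\leq4$. If $e,f\in J$ and $\rho(f)-\rho(e)\geq12$, then $e\leq f$.
\item[\rm(B4)] There is a tree $S$, directed towards $t$, which is a union of straight paths from the border events of $J$ to $t$. Its path from $s$ to $t$ contains $z$. The children met by $S$ occur in $H_1,\dots,H_l$ in a post-order of the tree that they form.
\end{description}
\end{lemma}

\begin{proof}
Run a depth-first search of $J$ from $t$, following wires backwards, whose first descent follows a path from $s$ to $t$ through $z$. List the events in the order in which the search finishes with them. As $\Gamma$ is acyclic, this list extends $\leq$. Let $S_0$ be the union of the paths of the search tree from $\Bd(J)$ to $t$. The list induces a post-order of $S_0$.

Call \emph{junction} an event with at least two incoming wires in $S_0$. Cut the list just after each event from which a wire of $S_0$ leads to a junction. Since $S_0$ has at most $2\kappa$ leaves, this gives a factorization $Y_1,Y_2,\dots$ of $J$ with at most $4\kappa+1$ factors. In a post-order, a vertex with a single predecessor comes just after it. So each $Y_j$ meets $S_0$ in a single path. This path starts at a leaf or a junction, and it ends at $t$ or just before a junction.

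Take $X_1,\dots,X_m$ from Lemma~\ref{L-two} and put $\rho=i$ on $X_i$. Call \emph{pieces} the sets $Y_j\cap X_i$, ordered lexicographically by $(j,i)$. The children are obtained by applying Lemma~\ref{L-straight} to each piece. Then (B3) holds.

Call an event \emph{marked} if it is on the border of its piece. Marked events form singleton children. They include $\Bd(J)$ and both ends of every wire between two pieces. A path with marked ends can be \emph{straightened}: whenever two consecutive marked events on it lie in the same piece, we join them by a straight path of that piece. The result is straight, keeps all marked events of the original path, and meets the same pieces.

This proves (B1). Straightening the two paths of Lemma~\ref{L-two} gives (B2). Finally, the path $S_0\cap Y_j$ has marked ends, and it stays in $Y_j$ when straightened. Doing so for all $j$ turns $S_0$ into a tree $S$. Its paths $S\cap Y_j$ are attached to each other and ordered as before, and $z$ is kept. This gives (B4). \qed
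\end{proof}

The children met by $S$ are the \emph{trunk} children. A wire between two distinct children of $J$ is a \emph{link} of $J$. The border events of the children are the \emph{ports} of $J$.

\subsection{Building the tour}

Let $\tau$ and $\sigma$ be itineraries inside disjoint sets of events. Suppose that $\tau$ lists $v$, that $\sigma$ is closed at $x$, and that $w$ is a wire from $x$ to $v$. To \emph{graft} $\sigma$ into $\tau$ along $w$ is to insert, just before the item $v$, the backward step on $w$, then $\sigma$, then the forward step on $w$.

We define $\Tour(J,z)$ for an interval $J=[s,t]$ and $z\in\Bd(J)$. If $J$ is a singleton, it consists of the single item $z$. Otherwise we split $J$ by Lemma~\ref{L-split} and proceed in three phases.
\begin{enumerate}
\item Treat the trunk children $H$ by increasing index. Start from $\Tour(H,t_H)$, where $t_H$ is the sink of $H$. For each link of $S$ that enters $H$ from a child $H'$, by increasing index of $H'$, graft $\tau_{H'}$ along this link. Call the result $\tau_H$. At the end put $\tau=\tau_{\{t\}}$.
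\item Treat the other children $H$ by decreasing index. Some link leaves $H$, and all such links lead to events already listed in $\tau$. Choose one, $x\to v$, for which $v$ is listed first. Graft $\Tour(H,x)$ into $\tau$ along it.
\item Move to the end of $\tau$ the initial steps that lead from $t$ to the first passage through $z$.
\end{enumerate}
The recursion terminates because children are smaller than $J$, by (B1).

\begin{lemma}\label{L-tour}
$\Tour(J,z)$ is a tour of $J$ closed at $z$. Its steps are the two steps on each wire of a spanning tree $T_J$ of $J$. This tree consists of the trees $T_H$ of the children and of one link leaving each child other than $\{t\}$. For a trunk child, this is its link in $S$.
\end{lemma}

\begin{proof}
We use induction on $|J|$. After Phase~2, $\tau$ is an itinerary closed at $t$ that lists all events of $J$, and its steps are as stated. We check that $e$ is listed before $f$ for each wire $e\to f$ inside $J$.

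Grafting does not change the relative order of items. So the claim holds for wires inside a child. It holds for links that leave a non-trunk child by the choice of $v$. It remains to see that a trunk child $H$ is listed entirely before every child $H'$ of larger index.

The links of $S$ enter children at their sources, and the source is the first event of a tour. Hence Phase~1 lists the trunk children one after the other in the post-order of (B4). This settles the case where $H'$ is a trunk child. Any other $H'$ is inserted just before an event of a child of still larger index. By decreasing induction on the index, that event comes after all of $H$, and so does $H'$.

Thus $\tau$ is a tour, and its first event is $s$. By (B4), $z$ lies between $t$ and $s$ in $T_J$. So $\tau$ passes through $z$ before it lists any event, and Phase~3 preserves the order of events. \qed
\end{proof}

The \emph{blocks} are the intervals on which \textsc{Tour} is called during the computation of $\Tour([\bot,\top],\top)$. We write $T$ for the resulting spanning tree of $\Gamma$, and $\theta$ for the part of this tour that runs from the item $\bot$ to the item $\top$. Then $\theta$ is a tour too. Since $\bot$ is a leaf of $T$, exactly one step of $\theta$ is incident with $\bot$.

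\subsection{Building frames and cells}

A \emph{spindle} is an acyclic graph that is the union of polynomially many paths with a common first vertex and a common last vertex. We summarize each proper block by a spindle.

\begin{lemma}\label{L-frame}
Each proper block $J=[s,t]$ contains a spindle $F_J$ from $s$ to $t$, called its \emph{frame}, such that:
\begin{description}
\item[\rm(F1)] $F_J$ contains a path from $x$ to $y$ for all $x\leq y$ in $\Bd(J)$.
\item[\rm(F2)] If $\theta$ passes through $x_1,\dots,x_r\in\Bd(J)$ in this order, with repetitions allowed, then so does some walk in $F_J$ that uses each wire at most twice.
\item[\rm(F3)] Each wire of $\Gamma$ belongs to at most three frames.
\end{description}
\end{lemma}

\begin{proof}
Along with $F_J$ we build by induction two spare paths $P_J$ and $P'_J$ from $s$ to $t$. The invariant is that $P_J$, $P'_J$ and the frames of all proper blocks contained in $J$ use each wire at most three times in total.

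For all $x\leq y$ in $\Bd(J)$, take a straight path from $s$ to $t$ through $x$ and $y$. For all $x\in\Bd(J)$, take a straight path from $s$ to $x$ followed by the path of $S$ from $x$ to $t$. In these at most $4\kappa^2+2\kappa$ paths, replace the part inside each proper child $H$ by $P_H$. Let $F_J$ be their union. Then (F1) holds.

To get $P_J$ and $P'_J$, take the two paths of (B2) and replace the part inside each proper child $H$ by $P'_H$. A link of $J$ can only be used by $F_J$, $P_J$ and $P'_J$. Inside a proper child $H$, these three graphs use $P_H$ at most once and $P'_H$ at most once. So the invariant is preserved, which proves (F3).

For (F2), join each $x_j$ to $x_{j+1}$ in the tree $T_J$. The tour $\theta$ must cross all wires of this tree path between the two passages. So these tree paths use each link at most twice in total. Now $F_J$ contains the tree obtained from $S$ by substituting the paths $P_H$. Joining $x_j$ to $x_{j+1}$ in this tree uses the same links as in $T_J$, by Lemma~\ref{L-tour}. It uses $P_H$ only together with the link of $S$ that leaves $H$. \qed
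\end{proof}

The \emph{cell} $C_J$ of a proper block $J$ is the subgraph of $\Gamma$ made of the links of $J$ and the frames of its proper children.

\begin{lemma}\label{L-cell}
The cell $C_J$ is a spindle from the source of $J$ to its sink. For vertices $u,v$ of $C_J$ with $\rho(v)-\rho(u)\geq12$, it has a path from $u$ to $v$. The union of all paths of $C_J$ between two given vertices, if not empty, is a spindle.
\end{lemma}

\begin{proof}
A path of $\Gamma$ between two ports of $J$ consists of links and of paths between border events of a child. By (F1) it can be replaced by a path of $C_J$. Moreover each edge of a frame lies on a path of that frame from source to sink. It follows that each edge of $C_J$ lies on a path of $C_J$ from the source of $J$ to its sink. The second claim follows as well, since by (B3) the sink of the child of $u$ is below the source of the child of $v$.

Order the edges of $C_J$ by reachability in $C_J$. By the second claim and (B3), the edges of an antichain start within 16 consecutive rounds, hence in polynomially many children. At most $\kappa$ links leave a child, and its frame is a union of at most $4\kappa^2+2\kappa$ paths. So antichains have polynomial size. Dilworth's theorem \cite{D50} states that a finite order with no antichain larger than $w$ is a union of $w$ chains. Applying it to the edges between two given vertices, and extending each chain to a path, proves the first and third claims. \qed
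\end{proof}

\section{From the decomposition to an asynchronous automaton}

We first show that $\theta$ has a certificate that each event can check on its own wires. We then turn certificates into local states.

\subsection{Tests and overlays}

A \emph{test} consists of a finite set $\Lambda$ of labels and of a condition for each action, for $\bot$ and for $\top$. The condition bears on the labels of the incoming and outgoing wires of such an event. A test depends on the distribution only. A labeling of the wires of a trace graph \emph{passes} the test if the condition holds at every event. The test is \emph{small} if $|\Lambda|$ is polynomial.

An \emph{overlay} is a finite directed multigraph without isolated vertices, together with a graph morphism to $\Gamma$. So its vertices lie \emph{above} events, its edges lie above wires, and it is acyclic. Its \emph{load} is the largest number of edges above one wire. Its \emph{sources} and \emph{sinks} are the vertices without incoming and outgoing edges, respectively. Components are taken in the undirected sense.

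An overlay of constant load, whose vertices and edges carry data from sets of polynomial size, can be encoded with polynomially many labels. Indeed, we number the $O(\kappa)$ vertices above each event. The label of a wire lists the edges above it, with their data and with the numbers and data of their ends. An event then sees all vertices above it, their edges and their neighbors. We call a condition on this information \emph{local}. We say that an overlay passes a test if its encoding does so for some choice of the auxiliary data that the test requires.

Two global properties can be enforced in this way. The proofs are in Appendix~\ref{A-test}.

\begin{lemma}\label{L-source}
Fix a constant bound on the load and the polynomial in the definition of spindles. There is a small test such that every overlay whose components are spindles passes, and in every overlay that passes, each component has exactly one source.
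\end{lemma}

\begin{lemma}\label{L-height}
Consider overlays of load at most $4$ whose edges carry numbers $d\in\{0,\dots,4\}$. There is a small test with the following properties.
\begin{enumerate}
\item[(i)] If an overlay passes, there is an integer function $h$ on its vertices such that each edge $u\to v$ carries $d=h(v)-h(u)$.
\item[(ii)] The disjoint union of all cells passes, when each edge $u\to v$ of a cell $C_J$ carries the difference $\rho(v)-\rho(u)$ of rounds in $J$.
\end{enumerate}
\end{lemma}

\subsection{Certificates of tours}\label{SS-cert}

A tour is easy to check if each item knows its position, but positions are unbounded. Instead each cell will order its own items, relative to its rounds. Frames will ensure that the orders in different cells agree.

A \emph{certificate} on a trace graph consists of the following data.

\paragraph{A successor relation.} Some steps are selected. The \emph{items at} an event $e$ are $e$ and the selected steps on its wires. At each event $e$ we are given a bijection, called \emph{successor}, from the items with destination $e$ to the items with origin $e$. As exceptions, the item $\bot$ has no predecessor and the item $\top$ has no successor. Exactly one selected step is incident with $\bot$.

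\paragraph{An overlay.} We are given an overlay $C$ of load at most 4. Exactly one edge above each wire is called a \emph{link}. The components of the graph formed by the other edges are called \emph{frames}. Above each event $e$ there is exactly one vertex outside the frames, the \emph{leaf} of $e$. At most one frame vertex above $e$ is designated as the \emph{gate} of $e$. The ends of links are leaves or gates, and no frame vertex lies above $\bot$. Each edge carries a number $d\in\{0,\dots,4\}$, which is $0$ on frames.

\paragraph{Codes.} A \emph{code} is a tuple of integers $(i,\varepsilon,\gamma,r)$ with $0\leq i\leq12\kappa$, $\varepsilon=\pm1$, $|\gamma|\leq19$, and $r\geq0$ polynomially bounded. The leaf of $e$ holds a code for each item at $e$. The gate of $e$, if any, holds a code for $e$ and for the selected steps on each wire whose link is incident with this gate. These are the \emph{items of the gate}. Each of them has an \emph{inner} code at the leaf and an \emph{outer} code at the gate.

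\medskip
Given a function $h$ as in Lemma~\ref{L-height}, the \emph{value} of a code held at a vertex $v$ is
\[ \bigl(i,\ \varepsilon,\ \varepsilon\,(\gamma+h(v)),\ r\bigr)\in\mathbb Z^4 . \]
Values are ordered lexicographically. To compare two values held at one vertex, in one frame, or at the two ends of a link, it suffices to know the codes and the number $d$ of that link.

Let $C^+$ be the overlay obtained from $C$ by adding a second copy of each frame, and identifying the copy of each gate with the leaf of the same event. It has load at most 7 and is determined locally by $C$. A certificate is \emph{valid} if it satisfies five conditions.
\begin{description}
\item[\rm(V1)] $C^+$ passes the test of Lemma~\ref{L-source}. Its sources are exactly the leaf of $\bot$ and the copies of the sources of the frames.
\item[\rm(V2)] $C$ passes the test of Lemma~\ref{L-height}.
\item[\rm(V3)] At the leaf of each event, values increase strictly along the successor relation at that event.
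\item[\rm(V4)] Let $u\to v$ be the link above a wire $e\to f$. The value of $e$ at $u$ is less than the value of $f$ at $v$. Each selected step on the wire has the same value at $u$ and at $v$.
\item[\rm(V5)] Each frame has a walk that starts at its source, uses each edge at most three times, and picks up each item of each of its gates once, while at that gate. From one item to the next, both the entry $i$ of the inner code and the outer value increase strictly.
\end{description}

\begin{lemma}\label{L-small}
There is a small test whose passing labelings encode exactly the valid certificates.
\end{lemma}

\begin{proof}
A wire stores the edges above it, and the codes and successors of its two steps and its two ends. This is a constant number of fields of polynomial range. Conditions (V1) to (V4) are local, given the auxiliary data of the two tests.

For (V5), note first that by (V1) each frame has a single source, since its copy is connected. Each frame edge stores up to three directed traversals. At each frame vertex, pointers chain the traversals and the items of the gate. Each of them has at most one successor. Each has exactly one predecessor, except for one initial element at the source.

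Each traversal also stores the entry $i$ and the outer code of the last item picked up, or a blank before the first item. The transmission of this datum and the required inequalities are local conditions. The pointers define one walk from the source and possibly some cycles. No cycle contains an item, because $i$ would increase all around it. So the walk picks up all items. \qed
\end{proof}

\begin{proposition}\label{P-sound}
The successor relation of a valid certificate is a tour of $[\bot,\top]$.
\end{proposition}

\begin{proof}
By (V1) each component of $C^+$ has a single source, from which all its vertices are reachable. The component of the leaf of $\bot$ contains no copy of a frame. Every other component $M$ contains the copy of exactly one frame $F$. Call \emph{parent} of $M$ the component that contains the original frame $F$.

The source of the original $F$ is not a source of $C^+$. Hence the source of the parent of $M$ lies above a strictly smaller event than the source of $M$. So the parent relation has no cycle.

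Fix $h$ by (V2), and let $V_M$ be the finite set of values held by the leaves and gates in $M$. We define strictly increasing maps $\varphi_M:V_M\to\mathbb Q$, parents first. The first map is arbitrary. Suppose that $M$ contains the copy of $F$ and has parent $M'$. The items of the gates of $F$ have their inner values in $V_M$ and their outer values in $V_{M'}$. For each of them we prescribe
\[ \varphi_M(\mbox{inner value})=\varphi_{M'}(\mbox{outer value}). \]
By (V5) this defines a strictly increasing partial map. It extends to $V_M$ because $\mathbb Q$ is dense and has no endpoints.

Now each item at an event $e$ has a rational number, and the leaf and the gate of $e$ agree on it. The two ends of a link lie in the same component. So by (V4) a step gets the same number at both ends of its wire, and the numbers of events increase along wires. By (V3) the numbers increase along the successor relation, which therefore has no cycle. It is thus a single sequence from $\bot$ to $\top$ that contains all events, and their order extends $\leq$. \qed
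\end{proof}

\begin{proposition}\label{P-complete}
Every trace graph has a valid certificate.
\end{proposition}

\begin{proof}
We take the successor relation of $\theta$. Let $C$ be the disjoint union of the cells, with $d$ the difference of rounds and $h=\rho$ on each cell. Its load is at most 4 by (F3). The frames in $C$ are the graphs $F_H$, where $H$ is a proper block other than $[\bot,\top]$. The gates of $F_H$ are the events of $\Bd(H)$.

The leaf of an event $e$ lies in the cell of the unique block that has $\{e\}$ as a child. By (B1), $e$ is a border event of no other proper block. So it has at most one gate.

The components of $C^+$ are the cell of $[\bot,\top]$ and, for each other proper block $J$, the cell $C_J$ with a copy of $F_J$ glued along $\Bd(J)$. They are spindles with the required sources. So (V1) and (V2) hold. It remains to define the codes.

\smallskip\noindent\emph{The tour follows the rounds.}
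Fix a proper block $J=[s,t]$, and let $s=p_0,\dots,p_l=t$ be the path between $s$ and $t$ in $T$. By Lemma~\ref{L-tour} it stays in $J$ and crosses links of $J$ forwards only. So $0\leq\rho(p_{j+1})-\rho(p_j)\leq4$. The \emph{projection} of an event is the $p_j$ nearest to it in $T$. For $e\in J$, let $g(e)$ be the round of its projection.

Between the items $s$ and $t$, the tour $\theta$ crosses each wire of this tree path an odd number of times. As it repeats no step, it crosses each of them once, towards $t$. Before the item $s$ and after the item $t$ it can therefore cross them only towards $s$. So the projection of the current position moves monotonically: towards $t$ in the middle part of $\theta$, and towards $s$ in each of the two other parts.

All events of $J$ are listed in the middle part. Let $e\in J$ have projection $p_j$. If $j>0$, then $p_{j-1}$ is listed before $e$, so $\rho(p_{j-1})-\rho(e)\leq11$ by (B3). Hence $\rho(e)\geq\rho(p_j)-15$, and this is trivial if $j=0$. With the symmetric argument we get
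\begin{equation}\label{E-near}
|g(e)-\rho(e)|\leq15\qquad\mbox{for all }e\in J.
\end{equation}

\noindent\emph{Values in a block.}
The \emph{border items} of $J$ are its border events and the steps of $\theta$ on wires with exactly one end in $J$. There are at most $6\kappa$ of them. The \emph{items of $J$} are its border items, its ports, and the steps of $\theta$ on its links. For a step $o$ among them, choose an end $e\in J$ of its wire and put $g(o)=g(e)$. For each item $o$ of $J$ we define:
\begin{itemize}
\item $i(o)$ as twice the number of border items of $J$ before $o$ in $\theta$, plus one if $o$ is itself a border item;
\item $\varepsilon(o)=1$ if $o$ lies between $s$ and $t$ in $\theta$, inclusively, and $\varepsilon(o)=-1$ otherwise;
\item $r(o)$ as the number of items $o'$ of $J$ before $o$ with $g(o')=g(o)$.
\end{itemize}
By (\ref{E-near}) and (B3), $r(o)$ is polynomially bounded. Put
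\[ \mathrm{val}_J(o)=\bigl(i(o),\ \varepsilon(o),\ \varepsilon(o)g(o),\ r(o)\bigr). \]
We claim that $\mathrm{val}_J$ increases strictly along $\theta$. The entry $i$ does not decrease. Two items with the same $i$ lie in the same one of the three parts of $\theta$, because $s$ and $t$ are border items. So they have the same $\varepsilon$, and $\varepsilon g$ does not decrease from the first to the second. If $g$ is the same, then $r$ increases.

\smallskip\noindent\emph{The codes.}
Let $v$ be a leaf or a gate in $C_J$. Every item $o$ for which $v$ must hold a code is an item of $J$. We give it the code
\[ \bigl(i(o),\ \varepsilon(o),\ g(o)-\rho(v),\ r(o)\bigr). \]
The third entry has absolute value at most $15+4$, by (\ref{E-near}) and (B3). The value of this code is $\mathrm{val}_J(o)$. So (V3) and (V4) follow from the claim.

Finally let $H$ be a proper child of $J$. By (B1) it contains no border event of $J$, so every wire with exactly one end in $H$ is a link of $J$. Hence the items of the gates of $F_H$ are exactly the border items of $H$. Their inner values are given by $\mathrm{val}_H$, and their outer values by $\mathrm{val}_J$. In the order of $\theta$, the inner entries $i$ and the outer values both increase strictly. A path of $F_H$ from its source to the gate of the first item, followed by the walk of (F2), satisfies (V5). \qed
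\end{proof}

\subsection{Construction of an asynchronous automaton}\label{SS-aa}

Let $\A=(Q,\imath,\Sigma,\longrightarrow,F)$ accept a trace language, and let $\Lambda$ be the set of labels of the test of Lemma~\ref{L-small}. We define an asynchronous automaton $\widehat{\A}$ with
\[ Q_k=\{\imath_k\}\cup(\Lambda\times\Lambda\times Q\times Q). \]
In the state $(\lambda_0,\lambda,q,q')$, a process has guessed the label $\lambda_0$ for its first wire and the label $\lambda$ for its current wire. The forward and backward steps on the current wire \emph{carry} the states $q$ and $q'$. In transitions and in the final condition, the initial state $\imath_k$ may stand for any state $(\lambda,\lambda,\imath,\imath)$.

A transition of $\partial_a$ keeps each $\lambda_0$ and chooses the other components subject to three requirements:
\begin{itemize}
\item the old and new labels $\lambda$ satisfy the condition of the test for $a$;
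\item if a step is the successor of another step at this event, both carry the same state;
\item the steps just before and just after the event carry states $q$ and $q'$ such that $q\stackrel{a}{\longrightarrow}q'$.
\end{itemize}
A global state is final if the labels $\lambda_0$ satisfy the condition for $\bot$, the labels $\lambda$ satisfy the condition for $\top$, the second requirement holds at $\top$, and the step just before the item $\top$ carries a state of $F$.

\begin{theorem}\label{T-main}
There is an absolute constant $c$ such that, for every distribution and every automaton $\A$ that accepts a trace language, $L(\widehat{\A})=L(\A)$ and $|Q_k|\leq c\,|K|^c\,|Q|^2$ for each process $k$.
\end{theorem}

\begin{proof}
We have $|Q_k|=1+|\Lambda|^2|Q|^2$, and $|\Lambda|$ is polynomial.

An accepting run of $\widehat{\A}$ on $u$ defines a valid certificate on the trace graph of $u$. By Proposition~\ref{P-sound} its successor relation is a tour, which spells a word $v\sim u$. The states carried by the steps form an accepting run of $\A$ on $v$. As $L(\A)$ is a trace language, $u\in L(\A)$.

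Conversely let $u\in L(\A)$. Proposition~\ref{P-complete} gives a valid certificate, whose tour spells a word $v\sim u$. Then $v\in L(\A)$. Write the states of an accepting run on $v$ on the steps of the tour, and write $\imath$ on all other steps. This yields an accepting run of $\widehat{\A}$ on $u$. \qed
\end{proof}

\begin{corollary}\label{C-main}
The language $L(\A)$ is also accepted by an asynchronous automaton with at most $c\,|\Sigma|^{2c}\,|Q|^2$ local states per process, whatever the number of processes.
\end{corollary}

\begin{proof}
For each pair of dependent actions, equal or not, choose a process that has both. These at most $|\Sigma|^2$ processes define the same independence relation. Apply Theorem~\ref{T-main} to them, and give a single state to every other process. \qed
\end{proof}

\section*{Conclusion and future work}

Non-deterministic asynchronous automata can be synthesized with a number of local states that is polynomial in the size of the specification and in the number of processes together. The degree in $|Q|$ is 2 for every architecture.

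We have not determined the best exponents. With one process an asynchronous automaton is an ordinary automaton, so the degree in $|Q|$ is at least 1. We do not know whether 2 is necessary. The constant $c$ given by our proof is large, and we have not tried to reduce it. Finally, the certificates depend on the future of the trace. The method therefore does not tell whether deterministic specifications have deterministic asynchronous automata of polynomial size when local rejection is not required.

\appendix

\section{Proofs of Lemmas~\ref{L-int}, \ref{L-straight} and \ref{L-two}}\label{A-fact}

\paragraph{Proof of Lemma~\ref{L-int}.}
The ordering below is a deterministic analogue of the random ordering behind Cohen's least-element lists \cite{C97}.

The \emph{width} of a set of events is the number of processes that it meets. Let $X$ be convex of width $y\geq1$, and let $U$ be a set of $j$ maximal events of $X$. The \emph{private part} of $t\in U$ consists of the events of $X$ that are below $t$ and below no other member of $U$. Two events of one process are comparable, so distinct private parts meet disjoint sets of processes. One of them therefore has width at most $y/j$.

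Start with all maximal events of $X$, and repeatedly remove one whose private part has least width. Number them $t_r,\dots,t_1$ in the order of removal, and note that $r\leq y$. The sets
\[ X_j=(X\cap\dn t_j)\setminus(\dn t_1\cup\dots\cup\dn t_{j-1}) \]
form a factorization of $X$. The factor $X_j$ has greatest event $t_j$ and width at most $y/j$. If $X$ has a least event, then $X_1$ is an interval. The dual construction applies to minimal events.

We deduce by induction on $y$ that a convex set of width $y$ with a least or a greatest event has a factorization into at most $y^2$ intervals. Indeed the appropriate construction gives at most
\[ 1+\sum_{j=2}^{y}(y/j)^2\;\leq\;1+y^2(1-1/y)\;\leq\;y^2 \]
intervals. An arbitrary convex set then needs at most $\sum_{j\geq1}(\kappa/j)^2\leq2\kappa^2$ intervals. \qed

\paragraph{Proof of Lemma~\ref{L-straight}.}
A family of paths is \emph{coherent} with a factorization if any two paths that meet the same factor coincide inside it. The \emph{spread} of a factorization is the largest number of factors that meet one process. We claim that any $2^j$ or fewer pairs $x\leq y$ in $X$ can be joined by paths that are coherent with some factorization of $X$ of spread at most $10^j$.

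This is clear for $j=0$. For $j>0$, divide the pairs into two halves and apply the induction hypothesis to each. The common refinement of the two factorizations has spread at most $2\cdot10^{j-1}$, since factors meet processes in consecutive events. Each half remains coherent with it.

Let $Y$ be a factor met by both halves, along a segment from $x_1$ to $y_1$ and a segment from $x_2$ to $y_2$. Factorize $Y$ according to membership in the four sets $\up x_1$, $\up x_2$, $\dn y_1$ and $\dn y_2$. Each set cuts a process at most once, so doing this for all such $Y$ multiplies the spread by at most 5. Let $I$ be the intersection of the four sets. If $I$ is empty, no new factor meets both segments.

Otherwise choose $u$ minimal in $I$, and $v\geq u$ maximal in $I$. Fix a path from $u$ to $v$. For $i=1,2$, reroute the $i$-th segment, in all paths that use it, from $x_i$ to $u$, along this fixed path, and on to $y_i$. The new segments stay in $Y$ by convexity.

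An event strictly before $u$ on the first segment is above $x_1$ and below $y_1$ and $y_2$. By minimality of $u$ it is not above $x_2$, so its factor avoids the second segment. Likewise an event strictly after $v$ on the first segment is not below $y_2$. So $I$ is the only factor met by both segments, and they coincide there. This proves the claim.

Apply the claim to the at most $4\kappa^2$ pairs $x\leq y$ in $\Bd(X)$, including the pairs $(x,x)$. We may take $2^j\leq8\kappa^2$, so the number of factors, at most $\kappa\,10^j$, is polynomial. If the paths cross a factor $Y$ from $x'$ to $y'$, split it into
\[ Y\setminus\up x',\qquad [x',y'],\qquad (Y\cap\up x')\setminus\dn y' . \]
Then apply Lemma~\ref{L-int} to all factors that no path meets. All factors are now intervals and all paths are straight. Since the trivial path at a border event $x$ is straight, $\{x\}$ is a factor. \qed

\paragraph{Proof of Lemma~\ref{L-two}.}
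Choose two paths $P_1,P_2$ from $s$ to $t$ and a factorization $X_1,\dots,X_m$ that satisfy (i), with $m$ as small as possible. This makes sense because a factorization into singletons satisfies (i). The \emph{index} of an event is that of its factor.

\smallskip\noindent\emph{Claim 1.} Let $M$ be a union of at least three consecutive factors, and let $\{\alpha,\beta\}=\{1,2\}$. Then some event of $P_\alpha\cap M$ is below some event of $P_\beta\cap M$.

Suppose not. Then the events of $M$ that lie below an event of $P_\beta\cap M$ form a set that avoids $P_\alpha$. The rest of $M$ avoids $P_\beta$. These two sets could replace the factors in $M$, against the minimality of $m$.

\smallskip\noindent\emph{Claim 2.} Let $x,y\in[s,t]$ be equal or joined by a wire $x\to y$. Among the events of $P_1\cup P_2$, let $u\leq x$ have the largest possible index $i$, and let $v\geq y$ have the smallest possible index $j$. Then $j-i\leq4$.

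Suppose not. Then $M=X_{i+1}\cup\dots\cup X_{j-1}$ consists of at least four factors. By symmetry assume $u\in P_1$. Let $v\in P_\alpha$, and let $\beta$ be the other index. We define two new paths.

The path $P'_1$ follows $P_1$ up to $u$, goes through $x$ and $y$ to $v$, and then follows $P_\alpha$. If $\beta=2$, then $P'_2=P_2$. If $\beta=1$, then $P'_2$ follows $P_2$ into $M$, moves to $P_1$ inside $M$ by Claim~1, and then follows $P_1$. In both cases $P'_2$ agrees with $P_2$ before $M$ and with $P_\beta$ after $M$.

The factors before $X_i$ and after $X_j$ still satisfy (i). If $X_i$ is not a singleton, it avoids $P_2$ because it contains $u$, so it avoids $P'_2$. In the same way $X_j$ is a singleton or avoids $P'_2$.

Every event of $P'_1\cap M$ lies in $\dn x\cup\up y$. By the choice of $u$ and $v$, no event of $(P_1\cup P_2)\cap M$ lies in this set. Every event of $P'_2\cap M$ lies between two such events, so it is not in $\dn x\cup\up y$ either. We may therefore replace the factors in $M$ by the three factors
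\[ M\cap\dn x,\qquad M\setminus(\dn x\cup\up y),\qquad (M\cap\up y)\setminus\dn x . \]
None of them meets both new paths. This contradicts the minimality of $m$ and proves Claim~2.

\smallskip
Property (ii) follows at once from Claim~2. For (iii), let $e\in X_i$ and $f\in X_j$ with $j\geq i+12$. Claim~2 gives events $v\geq e$ and $u\leq f$ of $P_1\cup P_2$, where $v$ has index at most $i+4$ and $u$ has index at least $i+8$. If they are on the same path, then $v\leq u$. Otherwise $v\leq u$ follows from Claim~1 applied to $X_{i+5}\cup X_{i+6}\cup X_{i+7}$. Hence $e\leq f$. \qed

\section{Proofs of Lemmas~\ref{L-source} and \ref{L-height}}\label{A-test}

\paragraph{Proof of Lemma~\ref{L-source}.}
The idea is that of reference counting. Each component borrows a name, and a flow shows that nothing bears this name any more when it is returned. Let the load be at most $b$, and let spindles be unions of at most $w$ paths. The auxiliary data and local conditions are as follows.
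\begin{enumerate}
\item Each wire has $b$ \emph{slots}, each holding a \emph{name} in $\{1,\dots,b\kappa\}$. The slots leaving $\bot$ hold each name once. At each event other than $\bot$ and $\top$, the outgoing slots hold a permutation of the names in the incoming slots.
\item Each edge of the overlay has a name and a \emph{flow} in $\{1,\dots,w\}$. Edges with a common end have the same name. Flow is conserved at all vertices other than sources and sinks.
\item Some edges are \emph{main}. A main edge occupies a slot of its wire that holds its name, and distinct main edges occupy distinct slots. Each source and each sink is incident with exactly one main edge. Any other vertex has either no main edge, or one incoming and one outgoing main edge.
\item Each main edge has a \emph{total} in $\{1,\dots,w\}$. Consecutive main edges have the same total. At a source or a sink, the total equals the sum of the flows on the incident edges.
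\end{enumerate}
This test is small.

Suppose that all components are spindles. In each of them, let the flow of an edge be the number of defining paths through it, and declare one of these paths main. Put the main edges into distinct slots. Each event other than $\bot$ and $\top$ has as many incoming as outgoing slots. Match them bijectively so that consecutive main edges are matched. This divides the slots into $b\kappa$ paths from $\bot$ to $\top$, to which we give distinct names. Each component takes the name of the slots of its main path. All conditions are then satisfied.

Conversely suppose that the test is passed, and fix a name $\nu$. By Condition~1, the slots that hold $\nu$ form a single path from $\bot$ to $\top$. The main edges named $\nu$ form paths that lie above edge-disjoint segments of it. Number them in the order of these segments, the $j$-th going from a source $s_j$ to a sink $t_j$. These are all the sources and sinks named $\nu$. For $i<j$, the event under $t_i$ is at most the event under $s_j$.

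Decompose the flow on the edges named $\nu$ into unit paths from sources to sinks. These paths cover all such edges. A path from $s_i$ to $t_j$ must have $i\leq j$. By Condition~4, as many paths enter $t_j$ as leave $s_j$. By induction on $j$, the paths that enter $t_j$ are therefore exactly those that leave $s_j$.

Let $i<j$. A vertex common to a path from $s_i$ to $t_i$ and a path from $s_j$ to $t_j$ would have to be both $t_i$ and $s_j$, since events increase strictly along edges. This is impossible, as there is no isolated vertex. So distinct sources lie in distinct components. Each component has a source because it is finite and acyclic. \qed

\paragraph{Proof of Lemma~\ref{L-height}.}
Let $C$ be the given overlay. The auxiliary data consist of an overlay $W$ of load at most $204$, a morphism from $W$ to $C$ that respects the maps to $\Gamma$, and a number $\eta\in\{0,\dots,50\}$ on each vertex of $W$. We require the following.
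\begin{enumerate}
\item $W$ passes the test of Lemma~\ref{L-source}.
\item Along each edge of $W$, the number $\eta$ increases by the number $d$ of the image of this edge.
\item Each vertex $v$ of $C$ that is not a source has a preimage $\tilde v$ such that every edge entering $v$ is the image of an edge entering $\tilde v$.
\end{enumerate}
This is a small test.

To prove (i), we define $h$ along a topological order of $C$, keeping the required equation on all edges between the vertices already treated. At a source we put $h=0$. For any other vertex $v$, let $\tilde x$ be the unique source of the component of $\tilde v$, and let $x$ be its image.

Consider an edge $u\to v$ with number $d$, and lift it to an edge $\tilde u\to\tilde v$. There is a path from $\tilde x$ to $\tilde u$, and its image visits only vertices already treated. So $h(u)-h(x)=\eta(\tilde u)-\eta(\tilde x)$, and hence
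\[ h(u)+d=h(x)+\eta(\tilde v)-\eta(\tilde x). \]
The right-hand side does not depend on the edge. We take it as $h(v)$.

To prove (ii), consider a proper block $J=[s,t]$ and one of its rounds $j$. Let $x$ be a vertex of $C_J$ in round $j-16$, or $x=s$ if there is no such round. Let $y$ be a vertex of $C_J$ in round $j+12$, or $y=t$ if there is no such round. Let $W_{J,j}$ be the union of all paths of $C_J$ from $x$ to $y$. By Lemma~\ref{L-cell} it is a spindle.

An edge of $C_J$ that ends in round $j$ starts in a round at least $j-4$. So it belongs to $W_{J,j}$, by Lemma~\ref{L-cell} again. A vertex in a round at most $j-28$ has a non-empty path to $x$, and a vertex in a round at least $j+24$ has a non-empty path from $y$. By acyclicity, $W_{J,j}$ lies within the rounds $j-27$ to $j+23$.

Let $W$ be the disjoint union of all the graphs $W_{J,j}$, with $\eta=\rho-j+27$ on $W_{J,j}$. Each edge of a cell lies in at most 51 of them, so the load of $W$ is at most $4\cdot51=204$. The three requirements hold. \qed

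\end{document}
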